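\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\m}{\mathbin{\mathfrak{m}_p}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}

\begin{document}

\title[Maps preserving power means]{A short proof of Moln\'ar's theorem on maps preserving Kubo-Ando power means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moln\'ar proved that a continuous bijection between the positive definite cones of $C^*$-algebras preserves a Kubo-Ando power mean exactly when it is a Jordan *-isomorphism followed by a congruence. We give a short proof which needs only the continuous functional calculus and works for every nonzero real exponent. As supplements, we show that continuity is automatic, and we deduce the corresponding result for the positive semidefinite cones of von Neumann algebras.
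\end{abstract}

\maketitle

\section{Introduction and statements of the results}

For a real exponent $p\neq 0$, the power mean $((t^p+s^p)/2)^{1/p}$ of two positive numbers has two well-known extensions to positive invertible operators. One is the conventional power mean $((A^p+B^p)/2)^{1/p}$. The other is
\begin{equation}\label{E:def}
A\m B=A^{1/2}f(A^{-1/2}BA^{-1/2})A^{1/2},
\qquad f(t)=\Bigl(\frac{1+t^p}{2}\Bigr)^{1/p}.
\end{equation}
When $|p|\leq 1$, the function $f$ is operator monotone and $\mathfrak m_p$ is a mean in the sense of Kubo and Ando \cite{KA}. The formula itself makes sense for all $p\neq 0$.

Throughout, $C^*$-algebras are nonzero and unital. We write $\A^+$ for the set of positive elements of $\A$ and $\A^{++}$ for the set of invertible ones among them; $A<B$ means that $B-A\in\A^{++}$. A Jordan *-isomorphism is a linear bijection which preserves adjoints and the product $X\circ Y=XY+YX$.

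Moln\'ar studied the bijections of positive definite cones that preserve the arithmetic, harmonic or geometric mean in \cite{Mmeans}, and turned to power means in \cite{Mpower}. The central result of the latter paper, its Theorem 2, is the case $|p|\leq 1$ of the following statement.

\begin{theorem}\label{T:main}
Let $p\neq 0$ be real and let $\A,\B$ be $C^*$-algebras. For a continuous bijection $\phi:\A^{++}\to\B^{++}$, the following are equivalent.
\begin{itemize}
\item[(i)] $\phi(A\m B)=\phi(A)\m\phi(B)$ for all $A,B\in\A^{++}$.
\item[(ii)] For some $D\in\B^{++}$ and some Jordan *-isomorphism $J:\A\to\B$, we have $\phi(A)=DJ(A)D$ for all $A\in\A^{++}$.
\end{itemize}
\end{theorem}

The proof in \cite{Mpower} reduces to $p>0$, determines the behaviour of $\phi$ near $0$, and shows that $\phi$ is positively homogeneous and preserves the strict order. This makes $\phi$ an isometry of the Thompson metric, and linearity then comes from the classification of such isometries by Hatori and Moln\'ar \cite{HM}. For the last step one could instead quote the description of homogeneous order isomorphisms in \cite{Mrenyi}, which rests on the same classification. One could also use Sch\"affer's linearity theorem for order unit spaces (see \cite[Theorem 5.2]{LGI}), as Hatori and Oi \cite{HO} recently did for such maps. Each of these routes obtains linearity from a general structure theorem for nonlinear maps.

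Our proof needs no such theorem, and it omits the preparatory steps as well. In the variable $X=A^p$, taking the mean with $I$ is exactly the homothety $X\mapsto (I+X)/2$. A preserver that fixes $I$ commutes with this homothety, so its functional equation can be tested arbitrarily close to $I$. There the mean agrees to first order with the arithmetic mean. Hence the preserver is affine in the variable $X$.

The ingredients of this argument are known. Iterating a contraction in order to linearize at its fixed point goes back to Koenigs \cite{Koe}. The first order expansion is the one behind the Lie-Trotter formula for operator means (see \cite[Theorem 5.1]{HSW}), and limits of this kind in the variable $\log A$ are familiar in preserver theory, for instance from \cite{HM}. The substitution $X=A^p$ is used in \cite{Mpower} for the conventional mean. The affine case, Lemma \ref{L:affine} below, is contained in \cite[Proposition 1]{Mmeans} and rests on work of Kadison \cite{Kad}; we prove it in full. What we add is the observation that the homothety reduces the Kubo-Ando mean directly to this affine case.

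The next two results are supplements and play no part in the proof of Theorem \ref{T:main}. At the end of \cite{Mpower} it is asked whether that theorem holds without continuity. It does.

\begin{theorem}\label{T:cont}
Let $p\neq 0$ be real and let $\A,\B$ be $C^*$-algebras. Every bijection $\phi:\A^{++}\to\B^{++}$ which preserves $\mathfrak m_p$ is continuous.
\end{theorem}

For $0<|p|\leq 1$, the theory in \cite{KA} extends $\mathfrak m_p$ to all positive operators on a Hilbert space. The extension is increasing in each variable, and it is continuous from above: if $A_n\downarrow A$ and $B_n\downarrow B$ strongly, then $A_n\m B_n\downarrow A\m B$ strongly. In particular, it is an operation on $\A^+$ for every von Neumann algebra $\A$. Formula \eqref{E:def} remains valid for $A\in\A^{++}$ and $B\in\A^+$, with $f$ extended continuously to $0$.

\begin{theorem}\label{T:semi}
Let $0<|p|\leq 1$ and let $\A,\B$ be von Neumann algebras. The bijections from $\A^+$ onto $\B^+$ which preserve $\mathfrak m_p$ are precisely the maps $A\mapsto DJ(A)D$, where $D\in\B^{++}$ and $J:\A\to\B$ is a Jordan *-isomorphism.
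\end{theorem}

On self-adjoint operators, every Jordan *-automorphism of $B(H)$ is well known to be implemented by a unitary or an antiunitary operator. Thus the case $\A=\B=B(H)$ is \cite[Theorem 5]{Mpower}. We have not been able to consult Moln\'ar's related later articles \cite{Mdiss,Mappl}, and we claim no priority for the statements of the two supplements.

\section{Proofs}

We first recall the standard reasons why congruences and Jordan *-isomorphisms preserve $\mathfrak m_p$.

Let $A,B,D\in\A^{++}$ and put $A'=DAD$, $B'=DBD$. The invertible element $U=A'^{-1/2}DA^{1/2}$ satisfies $UU^*=I$, so it is unitary. We have $A'^{-1/2}B'A'^{-1/2}=UA^{-1/2}BA^{-1/2}U^*$ and $A'^{1/2}U=DA^{1/2}$. Hence \eqref{E:def} gives
\begin{equation}\label{E:transfer}
(DAD)\m(DBD)=D(A\m B)D.
\end{equation}

A Jordan *-isomorphism $J:\A\to\B$ is unital, and both $J$ and $J^{-1}$ are positive because they preserve squares of self-adjoint elements. So $J$ maps $\A^{++}$ onto $\B^{++}$ and is isometric on self-adjoint elements. It preserves positive integer powers and therefore, by polynomial approximation, all real powers of elements of $\A^{++}$. It also preserves the product $XYX$, since $2XYX=X\circ(X\circ Y)-X^2\circ Y$. By \eqref{E:def}, it preserves $\mathfrak m_p$.

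Next we treat the arithmetic mean.

\begin{lemma}\label{L:affine}
Let $\psi:\A^{++}\to\B^{++}$ be a continuous bijection such that $\psi(I)=I$ and
\begin{equation}\label{E:Jensen}
\psi\Bigl(\frac{X+Y}{2}\Bigr)=\frac{\psi(X)+\psi(Y)}{2},\quad X,Y\in\A^{++}.
\end{equation}
Then $\psi$ extends to a Jordan *-isomorphism $J:\A\to\B$.
\end{lemma}

\begin{proof}
By \eqref{E:Jensen}, we have $\psi(X)+\psi(X'+Y)=\psi(X')+\psi(X+Y)$. So $C=\psi(X)+\psi(Y)-\psi(X+Y)$ does not depend on $X$ and, by symmetry, does not depend on $Y$. Thus $J=\psi-C$ is additive and, being continuous, positively homogeneous. Since $tJ(X)+C=\psi(tX)>0$ for all $t>0$, we get $C\geq 0$ and $J(X)\geq 0$. Then $0\leq C\leq\psi(X)$ for all $X$, and surjectivity forces $C=0$.

Consequently, $J(X-Y)=\psi(X)-\psi(Y)$ defines a real linear bijection between the self-adjoint parts of $\A$ and $\B$. Its complex linear extension $J$ is a unital bijection which preserves adjoints. Applying $J$ and $J^{-1}$ to elements $X+\varepsilon I$ with $X\geq 0$, we see that both maps are positive.

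Every unital positive linear map $J$ satisfies Kadison's inequality $J(X)^2\leq J(X^2)$ for self-adjoint $X$. For completeness, here is a version of the standard proof. Replacing $X$ by $aX+bI$ with $a>0$, assume that $0\leq X\leq I$, and put $P_k=\binom nk J(X^k(I-X)^{n-k})\geq 0$ for $0\leq k\leq n$. The moments of the binomial distribution give
\[
\sum_k P_k=I,\quad \sum_k\tfrac kn P_k=J(X),\quad
\sum_k\tfrac{k^2}{n^2}P_k=J(X^2)+\tfrac1n J(X-X^2).
\]
Therefore
\[
0\leq\sum_k\bigl(\tfrac kn I-J(X)\bigr)P_k\bigl(\tfrac kn I-J(X)\bigr)
=J(X^2)-J(X)^2+\tfrac1n J(X-X^2),
\]
and the inequality follows as $n\to\infty$.

The same inequality for $J^{-1}$ at $J(X)$ reads $X^2\leq J^{-1}(J(X)^2)$, whence $J(X^2)\leq J(X)^2$. So $J(X^2)=J(X)^2$ for all self-adjoint $X$. By polarization and linearity, $J$ preserves the product $\circ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
The remarks before the lemma show that (ii) implies (i). Assume (i) and put $D=\phi(I)^{1/2}$. By \eqref{E:transfer}, we may replace $\phi$ by $D^{-1}\phi(\cdot)D^{-1}$ and assume that $\phi(I)=I$. For positive invertible $X,Y$, define
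\[
X*Y=(X^{1/p}\m Y^{1/p})^p,\qquad \psi(X)=\phi(X^{1/p})^p.
\]
Then $\psi:\A^{++}\to\B^{++}$ is a continuous bijection which fixes $I$ and preserves the operation $*$.

In either algebra, let $h_t(X)=I+t(X-I)$ for $0<t\leq 1$. By \eqref{E:def}, we have $I*X=(I+X)/2=h_{1/2}(X)$. So $\psi$ commutes with $h_{1/2}$ and with its iterates:
\begin{equation}\label{E:commute}
\psi(h_t(X))=h_t(\psi(X)),\quad X\in\A^{++},\ t=2^{-n},\ n\in\mathbb N.
\end{equation}

Now we expand $*$ near $I$. The binomial series gives $(I+W)^r=I+rW+O(\|W\|^2)$ for fixed real $r$ and small self-adjoint $W$. Fix self-adjoint $U,V$, and let $A=(I+tU)^{1/p}$ and $B=(I+tV)^{1/p}$. As $t\to 0$, we obtain in turn
\begin{align*}
A^{-1/2}BA^{-1/2}&=I+\tfrac tp(V-U)+O(t^2),\\
f(A^{-1/2}BA^{-1/2})&=I+\tfrac t{2p}(V-U)+O(t^2),\\
A\m B&=I+\tfrac t{2p}(U+V)+O(t^2),\\
(I+tU)*(I+tV)&=I+\tfrac t2(U+V)+O(t^2).
\end{align*}
Take $U=X-I$ and $V=Y-I$ with $X,Y$ positive and invertible. The last line shows that, in either algebra,
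\begin{equation}\label{E:limit}
Z_t(X,Y):=h_t^{-1}\bigl(h_t(X)*h_t(Y)\bigr)\longrightarrow\frac{X+Y}{2}
\quad\text{in norm as }t\to 0.
\end{equation}
In particular, the self-adjoint element $Z_t(X,Y)$ is positive and invertible for small $t$.

Fix $X,Y\in\A^{++}$. For small $t=2^{-n}$, equation \eqref{E:commute} yields
\[
h_t\bigl(\psi(Z_t(X,Y))\bigr)=\psi\bigl(h_t(X)*h_t(Y)\bigr)=h_t(\psi(X))*h_t(\psi(Y)),
\]
that is, $\psi(Z_t(X,Y))=Z_t(\psi(X),\psi(Y))$. Let $n\to\infty$. By \eqref{E:limit} and the continuity of $\psi$, we get \eqref{E:Jensen}. By Lemma \ref{L:affine}, $\psi$ extends to a Jordan *-isomorphism $J$, and $\phi(A)=J(A^p)^{1/p}=J(A)$ for all $A\in\A^{++}$.
\end{proof}

We turn to the supplements, and from now on write $c=2^{-1/p}$. The idea of reading the order from the solvability of the equation $A\m X=Y$ is taken from \cite{Mpower}. Comparing the sets of admissible $Y$ by inclusion allows us to use it without continuity.

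\begin{proof}[Proof of Theorem \ref{T:cont}]
By \eqref{E:def}, we have $A\mathbin{\mathfrak m_{-p}}B=(A^{-1}\m B^{-1})^{-1}$. Passing to the map $A\mapsto\phi(A^{-1})^{-1}$ if necessary, we may therefore assume that $p>0$. Then $f$ is a homeomorphism of $(0,\infty)$ onto $(c,\infty)$, so for $A\in\A^{++}$,
\[
R(A):=\{A\m X: X\in\A^{++}\}=\{Y\in\A^{++}: Y>cA\}.
\]
The same holds in $\B$, and $\phi(R(A))=R(\phi(A))$.

Since $R(A)$ contains $cA+\varepsilon I$ for every $\varepsilon>0$, its greatest lower bound in $\A^{++}$ is $cA$. It follows that $A\leq B$ if and only if $R(B)\subset R(A)$. Thus $\phi$ preserves $\leq$ in both directions. It therefore preserves greatest lower bounds, and $\phi(cA)=c\phi(A)$. The equality $\phi(R(A))=R(\phi(A))$ now says that $Y>cA$ if and only if $\phi(Y)>\phi(cA)$. So $\phi$ also preserves $<$ in both directions.

Let $B\in\B^{++}$, and let $\varepsilon>0$ be so small that $B>\varepsilon I$. The preimage under $\phi$ of the open ball $\{Y: B-\varepsilon I<Y<B+\varepsilon I\}$ is the open set $\{X:\phi^{-1}(B-\varepsilon I)<X<\phi^{-1}(B+\varepsilon I)\}$. Hence $\phi$ is continuous.
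\end{proof}

In the last proof we recognize the invertible elements by taking repeated means, as in \cite[Lemmas 7 and 8]{Mpower}. Theorems \ref{T:main} and \ref{T:cont} then replace the analysis of rank-one operators and order automorphisms used there.

\begin{proof}[Proof of Theorem \ref{T:semi}]
A map $\Phi=DJ(\cdot)D$ is a linear order isomorphism, so it preserves infima of decreasing sequences in $\A^+$, which are their strong limits. It preserves $\mathfrak m_p$ on $\A^{++}$ and hence, by continuity from above, on $\A^+$.

Conversely, let $\phi:\A^+\to\B^+$ be a bijection which preserves $\mathfrak m_p$. The function $f$ maps $[0,\infty)$ homeomorphically onto $[c,\infty)$ if $p>0$, and onto $[0,c)$ if $p<0$. So for invertible $B\in\A^+$,
\begin{equation}\label{E:range}
\{B\m X: X\in\A^+\}=
\begin{cases}
\{Y\in\A^+: Y\geq cB\}, & p>0,\\
\{Y\in\A^+: Y<cB\}, & p<0.
\end{cases}
\end{equation}
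Call a nonempty set $S\subset\A^+$ an ideal if $A\m X\in S$ whenever $A\in S$ and $X\in\A^+$.

Let $p>0$, so that $c<1$. By \eqref{E:range}, $\A^{++}$ is an ideal. Every ideal contains an invertible element $B$, because $A\m I\geq 0\m I=cI$. Using \eqref{E:range} repeatedly, we see that it contains every $Y\geq c^nB$, $n\in\mathbb N$. Thus $\A^{++}$ is the smallest ideal.

Let $p<0$, so that $c>1$. By \eqref{E:range} and continuity from above, $A\m X\leq cA$ for all $A,X\in\A^+$. So the noninvertible elements form an ideal. Fix $1<d<c$. By \eqref{E:range}, an ideal which contains an invertible $B$ contains every $Y$ with $0\leq Y\leq d^nB$, $n\in\mathbb N$, and so equals $\A^+$. Thus $\A^+\setminus\A^{++}$ is the largest proper ideal.

In both cases it follows that $\phi(\A^{++})=\B^{++}$. By Theorems \ref{T:main} and \ref{T:cont}, $\phi$ agrees on $\A^{++}$ with a map $\Phi$ as above. Replacing $\phi$ by $\Phi^{-1}\circ\phi$, we may assume that $\B=\A$ and that $\phi$ fixes every invertible element. It remains to show that $\phi(Y)=Y$ for each $Y\in\A^+$.

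If $p>0$, then $I\m Y=f(Y)$ is invertible, so $f(\phi(Y))=\phi(I\m Y)=f(Y)$, and hence $\phi(Y)=Y$. If $p<0$, then $\phi$ maps each set in \eqref{E:range} onto itself, so $Y$ and $\phi(Y)$ have the same strict upper bounds. Thus $\phi(Y)<Y+\varepsilon I$ and $Y<\phi(Y)+\varepsilon I$ for all $\varepsilon>0$, and again $\phi(Y)=Y$.
\end{proof}

We end with a remark and a question. In the proof of Theorem \ref{T:main}, bijectivity is used only through Lemma \ref{L:affine}. The argument therefore shows that every continuous map $\A^{++}\to\B^{++}$ which fixes $I$ and preserves $\mathfrak m_p$ also preserves the conventional power mean. We leave open whether continuity can be omitted in this more general statement.

\end{document}
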